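\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathbb{E}}
\DeclareMathOperator{\La}{La}
\DeclareMathOperator{\exc}{exc}

\title{Forbidden subposets for which the middle levels\\ are exactly extremal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Methuku and Tompkins proved that the two middle levels of $2^{[n]}$ form a largest family with no skew-butterfly. We determine all finite posets for which the same conclusion holds for every large $n$. The only obstructions are four explicit families. The method also shows that the $k$ middle levels are extremal for a tree poset of height $k+1$ exactly when its longest chain is unique, and it proves a conjecture of Martin, Methuku, Uzzell and Walker on induced subposets. In each case we find all extremal families and prove an LYM-type inequality.
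\end{abstract}

\section{Introduction}
We write $[n]=\{1,\dots,n\}$, and call the family $\binom{[n]}{r}$ of its $r$-element subsets a level. The total size of $k$ middle (that is, largest) levels is $\Sigma(n,k)$. We abbreviate $X\cup\{j\}$ and $X\setminus\{j\}$ to $X+j$ and $X-j$.

A family $\A\subseteq 2^{[n]}$ contains a finite poset $P$ if some injection $\phi:P\to\A$ has $\phi(u)\subset\phi(v)$ whenever $u<v$. The copy is induced if there are no other inclusions among its sets. The largest size of a $P$-free family is $\La(n,P)$, and the largest size of a family with no induced $P$ and no induced $Q$ is $\La^{\#}(n,P,Q)$.

The subject begins with Sperner \cite{Sp} and Erd\H{o}s \cite{Er}, who showed that the answer for a chain of $k+1$ elements is $\Sigma(n,k)$. The general problem is due to Katona and Tarj\'an \cite{KT}. Bukh \cite{Bu} proved that $\La(n,T)=(k+O(1/n))\binom{n}{\lfloor n/2\rfloor}$ if $T$ has height $k+1$ and its Hasse diagram is a tree. For the diamond ($w<x,y<z$), Tompkins \cite{To} recently showed that two levels are not even asymptotically optimal.

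Exact values are known for particular classes of posets. These include many generalized diamonds and harps \cite{GLL}, some fans \cite{GL}, and the posets reached by the double chain method \cite{BN,GCCL}. De Bonis, Katona and Swanepoel \cite{DKS} obtained the value $\Sigma(n,2)$ for the butterfly ($a,b<c,d$). Adding an element $e$ with $b<e<d$ gives the skew-butterfly $S$, and our starting point is the following strengthening of their result.

\begin{theorem}[Methuku and Tompkins \cite{MT}]\label{MT}
$\La(n,S)=\Sigma(n,2)$ for every $n\ge3$.
\end{theorem}

Our main result describes every poset that can replace $S$ here when $n$ is large. For even $n=2r\ge6$, put
\[
\U_n=\binom{[n]}{r}\cup\binom{[n]}{r+1}\cup\{[r+2]\},\qquad
\K_n=\{X\subseteq[n]:|X-n|\in\{r-1,r\}\},
\]
and let $\U'_n$ consist of the complements of the sets in $\U_n$. Thus $\U_n$ and $\U'_n$ are two middle levels with one extra set above or below, and $\K_n$ is a two-level version of a construction from \cite{KT}. Each of these families embeds in its counterpart for $n+2$, by adding one new point to every set.

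Call $P$ \emph{admissible} if it contains no diamond and is contained in each of $\U_n$, $\U'_n$ and $\K_n$ for some, and hence every large, even $n$. For connected $P$ it is enough to test one $n=O(|P|)$, since fewer than $2|P|$ coordinates vary over a copy.

\begin{theorem}\label{main}
Let $P$ be a finite poset.
\begin{enumerate}
\item If $P$ is admissible and $n$ is sufficiently large, then every $P$-free family in $2^{[n]}$, other than two middle levels, has fewer than $\Sigma(n,2)$ sets.
\item If $P$ is not admissible, then $\La(n,P)>\Sigma(n,2)$ for every even $n\ge6$.
\end{enumerate}
Consequently, $\La(n,P)=\Sigma(n,2)$ for all sufficiently large $n$ if and only if $P$ is admissible and is not contained in two consecutive levels of any Boolean lattice.
\end{theorem}

There is a matching LYM-type inequality. Put $\mu(X)=1/\binom{n}{|X|}$ and $\mu(\A)=\sum_{X\in\A}\mu(X)$. Call $\A$ \emph{$c$-central} if $c\le|X|\le n-c$ for all $X\in\A$. Inequalities for such families were studied by Griggs and Li \cite{GL} under the name of L-boundedness.

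\begin{theorem}\label{mainLYM}
For every admissible $P$ there is a constant $c$ such that every $c$-central $P$-free family has $\mu(\A)\le2$, with equality only for a union of two levels.
\end{theorem}

For example, one may glue an arbitrarily large portion of two levels onto $S$ without changing the answer. Let $R$ be a finite set and let $x,y,z\notin R$ be distinct. Let $\Q$ be any finite family of sets of sizes $|R|+1$ and $|R|+2$ which contains
\[
a=R+y,\qquad b=R+x,\qquad c=R+x+y,\qquad d=R+y+z,
\]
but neither $R+z$ nor $R+x+z$. Order $\Q$ by inclusion, and form $S(\Q)$ by adding a new element $e$ with $b<e<d$. The smallest choice of $\Q$ gives $S$.

\begin{corollary}\label{glue}
$\La(n,S(\Q))=\Sigma(n,2)$ for all sufficiently large $n$.
\end{corollary}

By analogy with Simonovits's theorem on colour-critical graphs \cite{Si}, one might expect the two middle levels to be extremal for a diamond-free $P$ as soon as they form a maximal $P$-free family. This is false, so $\K_n$ cannot be left out of the criterion.

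\begin{proposition}\label{example}
There is a poset $P$ of height $2$ which is contained in $\U_n$ and $\U'_n$ for large even $n$, but in no $\K_n$.
\end{proposition}

Next we allow any number of levels, and determine when the middle levels in Bukh's theorem are exactly optimal.

\begin{theorem}\label{tree}
Let $T$ be a poset of height $k+1\ge2$ whose Hasse diagram is a tree. For sufficiently large $n$, we have $\La(n,T)=\Sigma(n,k)$ if and only if $T$ has exactly one chain of $k+1$ elements. In that case the only extremal families are $k$ middle levels, and for some $c=c(T)$ every $c$-central $T$-free family has $\mu(\A)\le k$.
\end{theorem}

The closest earlier work is that of Griggs and Li \cite{GL} on fans, which are chains joined at their least elements. They proved the LYM-type inequality for fans with a unique longest chain, and the exact value when all the chains have different lengths. The construction for the ``only if'' direction also appears there.

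Finally we turn to induced copies. Let $Y_{k,r}$ be the poset $x_1<\dots<x_k<y_1,\dots,y_r$, and let $Y'_{k,r}$ be its dual. The case $k=r=2$ of the next theorem is in \cite{MT}. The case $r=2$ was proved by Martin, Methuku, Uzzell and Walker \cite{MMUW} and by Tompkins and Wang \cite{TW}. The general formula was conjectured in \cite{MMUW}.

\begin{theorem}\label{induced}
For $k,r\ge2$ and sufficiently large $n$,
\[
\La^{\#}(n,Y_{k,r},Y'_{k,r})=\Sigma(n,k),
\]
and the only extremal families are $k$ middle levels. Every $16r$-central family with no induced copy of either poset has $\mu(\A)\le k$.
\end{theorem}

The threshold for $n$ in these theorems must depend on the forbidden posets. We do not optimize it, and so we do not recover the range $n\ge3$ of Theorem \ref{MT}. Nor do we decide whether a non-admissible poset can have $\La(n,P)=\Sigma(n,2)$ for all large odd $n$.

Section 2 introduces the method and proves Theorems \ref{main} and \ref{mainLYM}. Section 3 proves Corollary \ref{glue} and Proposition \ref{example}. Trees are treated in Section 4 and the induced problem in Section 5.

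\section{Forbidding an admissible poset and the frame method}
Following Lubell \cite{Lu}, let $\pi$ be a uniformly random ordering of $[n]$ and let $\C$ be the full chain of its initial segments $C_0,\dots,C_n$. For a family $\A$ and an integer $k\ge1$, put
\[
\nu=\nu(\pi)=|\A\cap\C|,\qquad \exc=\E\max(\nu-k,0),\qquad \Delta=\E|\nu-k|.
\]
Then $\mu(\A)=\E\nu=k+2\exc-\Delta$. Call $\A$ \emph{$k$-light} if $\exc\le\Delta/4$. A $k$-light family satisfies
\begin{equation}\label{light}
\mu(\A)\le k-\Delta/2.
\end{equation}
Most of this section is devoted to the following statement.

\begin{lemma}\label{key}
For every admissible $P$ there is a constant $c$ such that every $c$-central $P$-free family is $2$-light.
\end{lemma}

We first show, for any $k$, that $\A$ looks like $k$ full levels near a random chain, except with probability $O(\Delta)$. Note that $\Pr(\nu\ne k)\le\Delta$. Also, for every event $E$ and every uniformly distributed ordering $\tau$ on the same probability space,
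\begin{equation}\label{event}
\E[\nu(\tau)\mathbf 1_E]\le k\Pr(E)+\Delta.
\end{equation}
Two sets $X,X'$ of equal size are \emph{adjacent} if $|X\setminus X'|=1$. Let $\beta_\ell$ be the probability that a uniformly random ordered pair $(X,X')$ of adjacent $\ell$-sets has $X\in\A$ and $X'\notin\A$. The next proof uses the double chain of Burcsi and Nagy \cite{BN}.

\begin{lemma}\label{swap}
$\sum_{\ell=1}^{n-1}\beta_\ell\le3(k+1)\Delta$. In particular, if $\Delta=0$, then $\A$ is a union of $k$ levels.
\end{lemma}

\begin{proof}
Let $\pi^\ell$ be $\pi$ with positions $\ell$ and $\ell+1$ exchanged. Its chain differs from $\C$ only in its $\ell$-set $C'_\ell$. If $C_\ell\in\A$ and $C'_\ell\notin\A$, then $\nu(\pi)\ne k$ or $\nu(\pi^\ell)=k-1$. Exchanging the roles of $\pi$ and $\pi^\ell$ in the second case gives
\[
\beta_\ell\le\Pr(C_\ell\in\A,\ \nu\ne k)+\Pr(C'_\ell\in\A,\ \nu\ne k).
\]
The sets $C'_\ell$ with $\ell$ odd lie on one uniformly random full chain, obtained by making all the odd exchanges at once. The same is true for even $\ell$. Now sum over $\ell$ and apply \eqref{event} three times. If all $\beta_\ell$ vanish, then each level is contained in $\A$ or disjoint from it, since its adjacency graph is connected.
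\end{proof}

Fix a positive integer $M$, and suppose that $n\ge4M$ and $\A$ is $2M$-central. A \emph{frame} is an ordering of $[n]$, read as follows. Its first $2M$ entries form a set $J$, its first $M$ entries form $J_0$, and the first $s$ entries after $J$ form $\sigma_s$. For $A\subseteq J$ and $2M\le\ell\le n-2M$, define the $\ell$-set
\[
\Phi(A,\ell)=A\cup\sigma_{\ell-|A|}.
\]
We have $\Phi(A,\ell)\cap J=A$, and
\begin{equation}\label{mono}
\Phi(A,\ell)\subsetneq\Phi(B,\ell')\quad\text{if }\ell<\ell',\ A\subseteq B\text{ and }|B\setminus A|\le1.
\end{equation}
The frame is \emph{clean} if there are $\ell_1<\dots<\ell_k$ in this range such that, for all $A$ and $\ell$, we have $\Phi(A,\ell)\in\A$ exactly when $\ell\in\{\ell_1,\dots,\ell_k\}$. For $X\in\A$, let $\eta(X)$ be the probability that a random frame is not clean, given that $\Phi(J_0,|X|)=X$.

\begin{lemma}\label{frames}
There is a constant $K=K(k,M)\ge1$ such that a random frame is clean with probability at least $1-K\Delta$, and
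\[
\sum_{X\in\A}\mu(X)\eta(X)\le K\Delta.
\]
\end{lemma}

\begin{proof}
Specify subsets of $J$ by their positions in the frame. The sets $\Phi(J_0,\ell)$ lie on the chain of the uniformly random ordering $\tau$ obtained by moving $J\setminus J_0$ to the end. For $j\in J\setminus A$, the pair $\Phi(A,\ell),\Phi(A+j,\ell)$ is a uniformly random pair of adjacent $\ell$-sets. The frame is clean unless $\nu(\tau)\ne k$ or one of these pairs has exactly one member in $\A$. There are $M4^M$ choices of $(A,j)$, so by Lemma \ref{swap} the event $E$ that the frame is not clean satisfies
\[
\Pr(E)\le\bigl(1+6(k+1)M4^M\bigr)\Delta.
\]
The sum in the statement equals $\E[\nu(\tau)\mathbf 1_E]$, and \eqref{event} applies.
\end{proof}

A \emph{slab} is a family $\{\Phi(A,\ell_i):A\subseteq J,\ i\in[k]\}$ given by some frame and some $\ell_1<\dots<\ell_k$. A \emph{capped slab} is a slab together with one more set, which properly contains all its members or is properly contained in all of them. The next lemma will remove the centrality assumption in all three size bounds.

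\begin{lemma}\label{ends}
Fix $k$, $M$ and an integer $c\ge2M$, and let $n$ be sufficiently large. Suppose that $\A\subseteq2^{[n]}$ contains no capped slab, and that all its $c$-central subfamilies are $k$-light. Then $|\A|\le\Sigma(n,k)$, with equality only for $k$ middle levels.
\end{lemma}

\begin{proof}
Let $L$ be the size of the $k$th largest level. The sum $\sum_{X\in\mathcal B}(1-L\mu(X))$ is largest when $\mathcal B$ consists of $k$ middle levels. Hence every family $\mathcal B$ satisfies
\begin{equation}\label{size}
|\mathcal B|\le\Sigma(n,k)-L(k-\mu(\mathcal B)).
\end{equation}
Suppose that $|\A|\ge\Sigma(n,k)$, and let $\mathcal B$ be its largest $2c$-central subfamily. Then $|\mathcal B|\ge\Sigma(n,k)-2n^{2c}$. By \eqref{light} and \eqref{size}, $\Delta(\mathcal B)\le4n^{2c}/L$, which is exponentially small. So the probability that a frame is not clean for $\mathcal B$ is less than $n^{-c}$.

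Suppose that $Y\in\A$ has $|Y|>n-c$. The first $|Y|$ entries of a frame form $Y$ with probability $\mu(Y)\ge n^{-c}$, so some such frame is clean for $\mathcal B$. The members of its slab use only the first $n-2c+2M\le n-c$ entries. Thus $Y$ caps the slab, a contradiction. If $|Y|<c$, we likewise find a clean frame with $\sigma_{|Y|}=Y$. All members of its slab contain $\sigma_{2c-2M}\supsetneq Y$, again a contradiction.

Hence $\A$ itself is $c$-central. Now \eqref{light} and \eqref{size} force $\Delta(\A)=0$. So $\A$ is a union of $k$ levels, and these must be middle levels.
\end{proof}

Now take $k=2$, and let $P$ be admissible with $p$ elements. Choose $M\ge\max(p,4)$ so that $P$ lies in $\U_{2M-2}$, $\U'_{2M-2}$ and $\K_{2M}$. Then both $P$ and its dual are contained in each of the following families:
\begin{itemize}
\item[(U)] $\binom{I}{M-1}\cup\binom{I}{M}\cup\{T\}$, where $|I|\ge2M$, $T\subseteq I$ and $|T|=M+1$;
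\item[(K)] $\{A,\,A+j:A\subseteq J,\ |A|\in\{M-1,M\}\}$, where $|J|=2M$ and $j\notin J$.
\end{itemize}
Every $3$-chain of $\U_n$ ends at the extra set, so all $3$-chains of $P$ have the same top. Dually, they have the same bottom. As $P$ has no diamond, at most one element of $P$ is \emph{inner}, meaning neither minimal nor maximal.

With $K=K(2,M)$, put
\[
\delta=\frac1{64K},\qquad \varepsilon=\frac{(\delta/2)^M}{4(M+1)},\qquad
c=\left\lceil\max\left(\frac{2M}{\delta},\frac{32pK}{\varepsilon}\right)\right\rceil,
\]
and let $\A$ be a nonempty $c$-central $P$-free family. Call $X\in\A$ \emph{high} if it has fewer than $p$ proper supersets in $\A$, and \emph{low} if it has fewer than $p$ proper subsets in $\A$. Every member is high or low, because a set with $p$ members below it and $p$ above it yields a copy of $P$. A member which contains a high set is high.

A \emph{window} of a high set $X$ is a $2M$-set $J$ with $|J\cap X|=M$. It is \emph{good} for $X$ if it is the set $J$ of some clean frame with $\Phi(J_0,|X|)=X$, and \emph{bad} otherwise. By symmetry, the proportion of bad windows is at most $\eta(X)$.

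In such a clean frame $|X|=\ell_2$, since $|X|=\ell_1$ would give $M\ge p$ proper supersets of $X$ by \eqref{mono}. So if $J$ is good and $Z=X\setminus J$, the following hold, where $A$ ranges over subsets of $J$:
\begin{itemize}
\item[(W1)] $Z\cup A\in\A$ whenever $|A|=M$;
\item[(W2)] for some $Z'\subseteq Z$, we have $Z'\cup A\in\A$ whenever $|A|=M-1$;
\item[(W3)] either $Z'=Z$, or for some $Z''\subseteq Z$ we have $Z''\cup A\in\A$ whenever $|A|=M-2$.
\end{itemize}
Indeed, $Z=\sigma_{\ell_2-M}$. We take $Z'=\sigma_{\ell_1-M+1}$ and, if $\ell_2-\ell_1\ge2$, also $Z''=\sigma_{\ell_1-M+2}$.

The next three lemmas restrict the inclusions between high sets.

\begin{lemma}\label{long}
Let $X$ be high. At most an $\eta(X)$ proportion of the points $j\notin X$ have the property that $X+j$ is contained in a member of $\A$.
\end{lemma}

\begin{proof}
Let $X+j\subseteq Y\in\A$. Suppose that a good window $J$ contains $j$. Then the sets in (W1) and (W2), with $Y$ in the role of $T=(J\cap X)+j$, give a copy of (U). So every window containing $j$ is bad. The lemma follows, since a random point of $J\setminus X$, for a random window $J$, is uniform on $[n]\setminus X$.
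\end{proof}

\begin{lemma}\label{pair}
If $X$ and $Y=X+j$ are distinct high sets, then $\eta(X)>1/4$ or $\eta(Y)>1/4$.
\end{lemma}

\begin{proof}
Suppose not. The windows avoiding $j$ are the same for $X$ and $Y$, and they form a proportion at least $1-M/c\ge3/4$ of the windows of either set. At most a third of them are bad for $X$, and at most a third for $Y$. So one of them, $J$, is good for both. Put $Z=X\setminus J$, so that $Y\setminus J=Z+j$. Let $Z_0\subseteq Z$ be given by (W2) for $X$.

Suppose that the first alternative of (W3) holds for $Y$. Send $A$ to $Z_0\cup A$ if $|A|=M-1$, send $A$ to $Z\cup A$ if $|A|=M$, and in both cases send $A+j$ to $(Z+j)\cup A$. This is a copy of (K) in $\A$, a contradiction.

Hence there is $Z_1\subseteq Z+j$ with $Z_1\cup A\in\A$ for all $A\in\binom{J}{M-2}$. Choose $z\in J\setminus X$, and take a copy of $P$ in (U) with $I=J-z+j$ and $T=(J\cap X)+j$. A minimal element of $P$ placed at an $M$-subset of $T$ can be comparable only to the element placed at $T$. Move each such element to an unused $(M-1)$-subset of $T$, which is possible as $\binom{M+1}{2}\ge p$. Then permute $T$ so that the inner element, if there is one, is placed at $T-j$. The copy now uses no inclusion between an $M$-set and $T$, except possibly $T-j\subset T$.

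Define $f(T)=Y$ and
\[
f(B)=\begin{cases}
Z_0\cup B& |B|=M-1,\ j\notin B,\\
Z_1\cup(B-j)& |B|=M-1,\ j\in B,\\
Z\cup B& |B|=M,\ j\notin B,\\
Z\cup (B+z)& |B|=M,\ j\in B.
\end{cases}
\]
All these sets belong to $\A$, the last by (W1) for $Y$. Their intersections with $J$ have sizes $M-1$, $M-2$, $M$ and $M$. Sets of the third kind omit $j$, sets of the fourth kind contain $j$ and $z$, and $Y$ contains $j$ but not $z$. Hence $f$ is injective.

Since $Z_0\subseteq Z$ and $Z_1\subseteq Z+j$, the map $f$ preserves every inclusion whose smaller set has size $M-1$. Also $f(T-j)=X\subset Y$. Thus $\A$ contains $P$, a contradiction.
\end{proof}

\begin{lemma}\label{star}
For every $Y\in\A$, fewer than $\delta|Y|$ points $j\in Y$ are such that $Y-j$ is a high member of $\A$ with $\eta(Y-j)\le\varepsilon$.
\end{lemma}

\begin{proof}
Suppose that the set $D$ of these points has $|D|\ge\delta|Y|\ge2M$. Choose distinct points $j_1,\dots,j_{M+1}\in D$ and an $M$-set $O\subseteq[n]\setminus Y$ uniformly at random. Put $T=\{j_1,\dots,j_{M+1}\}$ and $I=T\cup O$. Given $j_s$, the set $I-j_s$ is uniform over a collection of windows of $Y-j_s$ whose proportion among all its windows is
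\[
\frac{\binom{|D|-1}{M}}{\binom{|Y|-1}{M}}\cdot
\frac{\binom{n-|Y|}{M}}{\binom{n-|Y|+1}{M}}\ge\frac12\left(\frac\delta2\right)^M.
\]
It is therefore bad with probability at most $1/(2M+2)$. So we can fix $T$ and $O$ such that $I-j$ is good for $Y-j$ for every $j\in T$.

Put $Z=Y\setminus I$. Every $B\subseteq I$ of size $M$ or $M-1$ avoids some $j\in T$. Apply (W1) or (W2) to $Y-j$. If $|B|=M$, we get $Z\cup B\in\A$. If $|B|=M-1$, we get $Z_B\cup B\in\A$ for some $Z_B\subseteq Z$. Together with $Y=Z\cup T$, these sets form a copy of (U), a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{key}]
The number $\max(\nu-2,0)$ counts the members of $\A\cap\C$ which have another member on each side. Each of them is high or low. Hence $\exc\le W+W'$, where
\[
W=\sum_{X\text{ high}}\ \sum_{Y\in\A,\ Y\supsetneq X}\Pr(X,Y\in\C)
\]
and $W'$ is the corresponding sum over low sets and their proper subsets. By complementation it suffices to show that $W\le\Delta/8$. We split the pairs into three classes, and use Lemma \ref{frames} for each.

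First let $|Y|\ge|X|+2$. Given $X\in\C$, the next set of $\C$ is contained in a member of $\A$ with probability at most $\eta(X)$, by Lemma \ref{long}. Given that next set, each of the fewer than $p$ candidates for $Y$ lies on $\C$ with probability at most $1/(n-|X|-1)\le1/c$. These pairs contribute at most $pK\Delta/c\le\Delta/32$.

For the other pairs, $|Y|=|X|+1$ and
\[
\Pr(X,Y\in\C)=\frac{\mu(X)}{n-|X|}=\frac{\mu(Y)}{|Y|}.
\]
The sets with $\eta(X)>\varepsilon$ have total $\mu$-weight at most $K\Delta/\varepsilon$. Their pairs contribute at most $pK\Delta/(\varepsilon c)\le\Delta/32$.

In each remaining pair $\eta(X)\le\varepsilon\le1/4$, so $\eta(Y)>1/4$ by Lemma \ref{pair}. Such sets $Y$ have total weight at most $4K\Delta$, and each accounts for at most $\delta\mu(Y)$ by Lemma \ref{star}. These pairs contribute at most $4\delta K\Delta=\Delta/16$. The three bounds add up to $\Delta/8$.
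\end{proof}

Theorem \ref{mainLYM} follows from Lemma \ref{key}, inequality \eqref{light} and Lemma \ref{swap}. We can now complete the classification.

\begin{proof}[Proof of Theorem \ref{main}]
Let $P$ be admissible. By \eqref{mono}, the sets $\Phi(A,\ell_1)$ with $|A|=M-1$ and $\Phi(A,\ell_2)$ with $|A|=M$ form a copy of $\binom{J}{M-1}\cup\binom{J}{M}$. So a capped slab contains $\U_{2M-2}$ or $\U'_{2M}$, and hence $P$. Lemmas \ref{key} and \ref{ends} give the first assertion.

For the second, let $n=2r\ge6$. We have $|\U_n|=|\U'_n|=\Sigma(n,2)+1$ and $|\K_n|=2\binom nr>\Sigma(n,2)$. It remains to give a diamond-free family of more than $\Sigma(n,2)$ sets. For large $n$ much more is known \cite{To}, but the following simple family suffices. Let $\G_n$ consist of
\begin{itemize}
\item the $(r-1)$-sets which do not contain $\{1,2\}$;
\item the $r$-sets which contain $\{1,2\}$ or are disjoint from it;
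\item the $(r+1)$-sets which meet $\{1,2\}$.
\end{itemize}
The middle sets of a diamond in $\G_n$ would be adjacent $r$-sets. Either both avoid $\{1,2\}$ and their union is missing, or both contain $\{1,2\}$ and their intersection is missing. So $\G_n$ is diamond-free. Writing $m_i=\binom{2r-2}{i}$, we have
\[
|\G_n|=2m_{r-1}+6m_r,\qquad \Sigma(n,2)=3m_{r-1}+4m_r+m_{r+1},
\]
and the difference is $\frac{2r-4}{r^2-1}m_r>0$.

For the last assertion, note that a poset contained in two consecutive levels of some Boolean lattice is contained in the two middle levels for every large $n$.
\end{proof}

\section{Forbidding extensions of $S$ and the role of $\K_n$}

\begin{proof}[Proof of Corollary \ref{glue}]
The poset $S(\Q)$ contains a butterfly, so it does not lie in two consecutive levels. It has only one $3$-chain, so it has no diamond. It remains to give three embeddings, up to padding and relabelling the ground set.

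For $\U_n$, send $d$ to $R+x+y+z$ and $e$ to $R+x+z$, and fix all other sets. For $\U'_n$, send $b$ to $R$ and $e$ to $R+z$, and fix all other sets. For $\K_n$, let $n$ be a new point, and send $X\in\Q$ to
\[
X\ \text{ if }z\notin X,\qquad X-z+x+n\ \text{ if }z\in X,\ x\notin X,\qquad X+n\ \text{ if }x,z\in X.
\]
This map is injective and preserves inclusion. The set $R+x+n$ is unused because $R+z\notin\Q$. It lies between the images of $b$ and $d$, and we send $e$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{example}]
Let $H$ have the $18$ elements $v_q,v'_q$ $(0\le q\le4)$ and $e_q,e'_q$ $(1\le q\le4)$, with relations
\[
e_q<v_0,v_q,\qquad v'_0,v'_q<e'_q,\qquad v'_0<v_0.
\]
To \emph{tie} two minimal elements, or two maximal elements, we join them by five zigzag paths of length four, each with three new internal elements. Take $N$ copies of $H$, where $N$ is large, and write their elements as $(h,i)$. Add a minimal element $b$ and a maximal element $d$. Tie $(h,i)$ to $(h,j)$ for all $h$ and $i<j$, tie $d$ to every $(v_q,i)$, and tie $b$ to every $(v'_q,i)$. The resulting poset $P$ has height $2$ and is self-dual.

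\emph{$P$ lies in $\U_n$ for large $n=2r$.} Let $T=[r+2]$. Choose distinct points $s_0,\dots,s_4,t_0,u,y_1,\dots,y_N$ in $T$ and $t_1,\dots,t_4,w$ outside $T$. Put $R=T-s_0-t_0-u$ and
\[
f(v_q)=T-s_q,\quad f(e_q)=T-s_0-s_q,\quad f(v'_q)=R+t_q,\quad f(e'_q)=R+t_0+t_q.
\]
Send $(h,i)$ to $f(h)-y_i+w$, send $b$ to $R+w$, and send $d$ to $T$. The ends of each tie are now adjacent sets $X,X'$, provided that in the tie between $d$ and $(v_q,i)$ we let the subset $T-y_i$ stand in for $T$.

Give each path its own new point $o$. If the ends are minimal, take $o\notin T$ and use $X+o$, $(X\cap X')+o$, $X'+o$. If they are maximal, take $o\in T$ and use $X-o$, $(X\cup X')-o$, $X'-o$. This embeds $P$ in $\U_n$. By self-duality, $P$ also lies in $\U'_n$.

\emph{$P$ lies in no $\K_n$.} Suppose that it does, and let $\phi$ be the embedding followed by deletion of the point $n=2r$. Then $\phi$ preserves order and is at most two-to-one. Every element of $P$ is comparable to at least two others. So $\phi$ takes minimal elements to $(r-1)$-sets and maximal elements to $r$-sets.

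Tied elements have equal or adjacent images. Otherwise their images would be at distance four in the cube. The first step of each of the five paths would then go to one of just two sets, which is impossible for a two-to-one map.

We can keep $N/19$ or more indices so that, for each $h$, the sets $\phi(h,i)$ are distinct. Pairwise adjacent sets are all of the form $Z+z$ or all of the form $Z-z$, for a fixed $Z$. Thus $\phi(h,i)=Z_h\triangle\{z_{h,i}\}$, where for each $h$ the points $z_{h,i}$ are distinct and lie all inside or all outside $Z_h$.

If $h<h'$, then $|\phi(h,i)\triangle\phi(h',i)|=1$, so $|Z_h\triangle Z_{h'}|\le3$. For all but six indices, neither $z_{h,i}$ nor $z_{h',i}$ lies in $Z_h\triangle Z_{h'}$. For these indices we must have $z_{h,i}=z_{h',i}$, and this point lies in both or neither of $Z_h$ and $Z_{h'}$. Discard the exceptional indices for all $17$ relations of $H$. At least three indices remain. Since $H$ is connected, either $\phi(h,i)=Z_h-z_i$ with $z_i\in Z_h$ for all $h$ and $i$, or $\phi(h,i)=Z_h+z_i$ with $z_i\notin Z_h$ for all $h$ and $i$. By duality assume the former.

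The set $\phi(d)$ is equal or adjacent to every $Z_{v_q}-z_i$, so it omits at most two points of $Z_{v_q}$. If it had a point outside $Z_{v_q}$, it would have to omit every $z_i$. Hence $\phi(d)\subset Z_{v_q}$ for all $q$. As $\phi$ is at most two-to-one, $Z_{v_q}\ne Z_{v_0}$ for at least three values of $q$. For each of them, comparing sizes gives
\[
Z_{e_q}=Z_{v_0}\cap Z_{v_q}=\phi(d).
\]
So for a fixed $i$, three of the elements $(e_q,i)$ have the same image, a contradiction.
\end{proof}

\section{Forbidding a tree}
Let $T$ be a tree poset with $t$ elements and a unique longest chain $u_1<\dots<u_{k+1}$. We use frames with $M=t+k$.

\begin{lemma}\label{treekey}
There is a constant $c\ge2M$ such that every $c$-central $T$-free family is $k$-light.
\end{lemma}

A \emph{scaffold} in $\A$ is a sequence of subfamilies $\Gamma_1,\dots,\Gamma_k$, not necessarily disjoint, such that every $X\in\Gamma_i$ has
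\begin{itemize}
\item at least $t$ proper subsets in $\bigcup_{j\ge i-1}\Gamma_j$, if $i>1$;
\item at least $t$ proper supersets in $\bigcup_{j\le i+1}\Gamma_j$, if $i<k$.
\end{itemize}
Then $X\in\Gamma_i$ has $t$ proper subsets in $\Gamma_j$ for each $j<i$. To see this, apply the first condition to a minimal subset of $X$ belonging to $\bigcup_{j'>j}\Gamma_{j'}$. Dually, $X$ has $t$ proper supersets in $\Gamma_j$ for each $j>i$.

Thus trees can be embedded greedily. Suppose that the vertices carry ranks in $[k]$ which increase along the edges still to be embedded. Then each new neighbour of an embedded vertex can be given an unused set of its own rank, as long as at most $t$ sets are used in all.

By \eqref{mono}, a slab contains, for each $i\in[k]$, the scaffold
\begin{equation}\label{scaf}
\Gamma_j=\{\Phi(A,\ell_j):|A|=M+j-i\},\qquad j\in[k].
\end{equation}

\begin{lemma}\label{ranks}
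In a scaffold of a $T$-free family, the families $\Gamma_i$ are disjoint. If $X\in\Gamma_i$, $Y\in\Gamma_j$ and $X\subsetneq Y$, then $i<j$.
\end{lemma}

\begin{proof}
A member of $\Gamma_i$ has a proper subset in each earlier $\Gamma_j$. So both claims follow once we show that every $\Gamma_q$ is an antichain.

Orient the Hasse diagram of $T$ upwards and contract the edge $u_qu_{q+1}$. Since the longest chain is unique, a directed path ending at the new vertex has at most $q$ vertices, and one starting there has at most $k-q+1$. A directed path avoiding it has at most $k$ vertices. Rank each vertex by the largest number of vertices on a directed path ending there. All ranks lie in $[k]$, and the new vertex has rank $q$.

If $X\subsetneq Y$ both lay in $\Gamma_q$, we could send $u_q$ to $X$ and $u_{q+1}$ to $Y$, and complete a copy of $T$ greedily.
\end{proof}

The pruning of chains in the next proof is modelled on Bukh's argument \cite{Bu}. Lemma \ref{frames} makes the loss a small multiple of $\Delta$, which is what an exact result requires.

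\begin{proof}[Proof of Lemma \ref{treekey}]
Put $K=K(k,M)$, $\delta=1/(4tkK)$ and $c=\lceil\max(2M,t/\delta)\rceil$. We may assume that $\A$ is nonempty. A termwise union of scaffolds is a scaffold, so $\A$ has a largest scaffold $(\Gamma_i)$. Let $\R=\A\setminus\bigcup_i\Gamma_i$. By \eqref{scaf}, every $Y\in\R$ has $\eta(Y)=1$. Hence $\mu(\R)\le K\Delta$.

Consider a full chain with $\nu>k$. By Lemma \ref{ranks}, its scaffold members have strictly increasing ranks. Add $\varnothing$ and $[n]$ as markers of ranks $0$ and $k+1$. Some two consecutive ranked sets, of ranks $a<a'$, have at least $a'-a$ members of $\R$ between them, since otherwise $\nu\le k$. Choose one such gap. List its members of $\R$ as $Y_1\subset\dots\subset Y_s$, and give $Y_m$ the label $\min(a+m,k)$ on this chain.

If a set has label $i>1$, then the preceding member of $\A$ on the chain has rank or label at least $i-1$. If it has label $i<k$, then the following member has rank or label at most $i+1$. For $Y_s$ this holds because $a'\le a+s=i<k$.

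Start with all full chains having $\nu>k$. As long as possible, choose $(Y,i)\in\R\times[k]$ such that the surviving chains on which $Y$ has label $i$ have positive total probability at most $\delta\mu(Y)$, and delete those chains. Each pair is chosen at most once. So the deleted chains have total probability at most $k\delta K\Delta$.

Suppose that some chain survives. Add $Y$ to $\Gamma_i$ whenever $Y$ has label $i$ on a surviving chain. Given $Y\in\C$, these chains have probability more than $\delta$, while any other fixed member of $\A$ lies on $\C$ with probability at most $1/c$. So they supply at least $\delta c\ge t$ different preceding members if $i>1$, and at least $t$ different following members if $i<k$. The enlarged sequence is a scaffold, contrary to maximality.

Hence $\Pr(\nu>k)\le k\delta K\Delta$. A chain of $t$ sets contains $T$, so $\nu<t$ always. Therefore $\exc\le tk\delta K\Delta=\Delta/4$.
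\end{proof}

\begin{proof}[Proof of Theorem \ref{tree}]
Suppose that the longest chain is unique. The LYM-type inequality follows from Lemma \ref{treekey} and \eqref{light}. Deleting $u_{k+1}$, or deleting $u_1$, leaves a forest of height at most $k$, which embeds greedily in \eqref{scaf}. So every capped slab contains $T$, and Lemma \ref{ends} gives the upper bound and the extremal families. Any $k$ levels are $T$-free.

If $T$ has two longest chains, they cannot share both ends, since they are paths in a tree. By duality assume that their tops differ. Then $k$ middle levels together with $[n]$ form a $T$-free family, because every $(k+1)$-chain in it ends at $[n]$.
\end{proof}

\section{Forbidding induced $Y_{k,r}$ and $Y'_{k,r}$}
Here we group chains by runs of $k-1$ consecutive members of $\A$, as in the spine argument of \cite{MMUW}. Lemma \ref{ends} then deals with the very small and very large sets.

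\begin{lemma}\label{indkey}
Let $k,r\ge2$. A $16r$-central family with no induced $Y_{k,r}$ and no induced $Y'_{k,r}$ is $k$-light.
\end{lemma}

\begin{proof}
For a chain $s=(X_1\subsetneq\dots\subsetneq X_{k-1})$ in $\A$, let $p_s$ be the probability that its sets are consecutive members of $\A\cap\C$. Given this event, the parts of $\C$ below $X_1$ and above $X_{k-1}$ are independent and uniform. Let $a_s$ and $b_s$ be the respective probabilities that they contain a further member of $\A$. Then
\[
\exc=\sum_sp_sa_sb_s,\qquad \Pr(\nu=k-1)=\sum_sp_s(1-a_s)(1-b_s).
\]
Suppose that $a_sb_s>0$. Then $X_{k-1}$ is the top of a $k$-chain in $\A$, so it has fewer than $r$ proper supersets in $\A$ on each level. With $m=n-|X_{k-1}|\ge16r$, we get
\[
b_s\le r\sum_{i=1}^{m-1}\binom mi^{-1}\le\frac{4r}{m}\le\frac14.
\]
Dually, $a_s\le1/4$. Hence $a_sb_s\le(1-a_s)(1-b_s)/9$ for every $s$, and $\exc\le\Delta/9$.
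\end{proof}

\begin{proof}[Proof of Theorem \ref{induced}]
The LYM-type inequality follows from Lemma \ref{indkey} and \eqref{light}. Take $M=r$, and suppose that a slab is capped from above by a set $X$. The $r$ sets $\Phi(J_0-j,\ell_1)$ with $j\in J_0$ have equal size and lie below the chain
\[
\Phi(J_0,\ell_2)\subset\dots\subset\Phi(J_0,\ell_k)\subset X.
\]
This is an induced $Y'_{k,r}$. Similarly, a slab capped from below contains an induced $Y_{k,r}$, with maximal sets $\Phi(J_0+j,\ell_k)$ for $j\in J\setminus J_0$. Lemma \ref{ends}, with $c=16r$, gives the upper bound and the extremal families. The $k$ middle levels contain neither poset.
\end{proof}

\end{document}
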